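\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Y{\mathbb Y}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\Rel{\mathcal R}
\def\bb{\mathbf b}
\def\Sh{\mathrm{Sh}}
\def\hgt{\operatorname{ht}}

\begin{document}

\title[$P$-partition products and alcoved sets]{$P$-partition products, alcoved sets \\ and quadratic positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Pylyavskyy proved that cell transfer increases a product of two
$P$-partition generating functions in the fundamental basis $L_\alpha$. We
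refine their inequality to an identity, which writes such a product as a sum
of $L$-positive pieces indexed by centrally symmetric alcoved sets. We use it
to determine all quadratic lattice inequalities that are $L$-positive for
every labeled poset, and to prove a four functions theorem in which $\min$
and $\max$ are replaced by an arbitrary ``folding''. For skew Schur functions
the pieces can be taken Schur-positive. This gives a common generalization of
theorems of Speyer, of Le and Nguyen, and of Chan, Chen, Pak and Soskin. We
also disprove a conjecture of Lam and Pylyavskyy on maximal products
$L_\alpha L_\beta$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns inequalities between products of $P$-partition
generating functions $K_{P,\theta}$. We call a quasi-symmetric function
{\it $L$-positive} when it has no negative coefficient in the fundamental
basis. Our starting point is the theorem of Lam and
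Pylyavskyy~\cite[Theorem 4.2]{LP2} that
\begin{equation}\label{eq:dif}
K_{Q\wedge R,\theta}\,K_{Q\vee R,\theta}-K_{Q,\theta}\,K_{R,\theta}
\end{equation}
is $L$-positive for finite convex subsets $Q,R$ of any labeled poset. Here
$\wedge$ and $\vee$ denote cell transfer~\cite{LP1}.

\medskip
Much more is now known for skew Schur functions. Record a skew shape as a
vector $x=(\mu,\lambda)$, and put $s_x=s_{\lambda/\mu}$ and
$s_f=\sum_x f(x)s_x$. The following differences are Schur-positive.
\begin{itemize}
\item[(A)] $s_{\min(x,y)}s_{\max(x,y)}-s_xs_y$
(Lam--Postnikov--Pylyavskyy~\cite{LPP}).
\item[(B)] $s_{x'}s_{y'}-s_xs_y$, if $x'+y'=x+y$ and each $x'_u-x'_v$ lies
between $x_u-x_v$ and $y_u-y_v$ (Speyer~\cite{Spe} for straight shapes,
Le--Nguyen~\cite{LN} in general).
\item[(C)] $s_{f_3}s_{f_4}-s_{f_1}s_{f_2}$, for non-negative functions with
$f_1(x)f_2(y)\le f_3(\min(x,y))f_4(\max(x,y))$
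(Chan--Chen--Pak--Soskin~\cite{CCPS}, extending Ahlswede--Daykin~\cite{AD}).
\end{itemize}
The positivity of (\ref{eq:dif}) is the poset counterpart of (A). The closest
later work on general posets that we know of, by Chan and Pak~\cite{CP},
gives positivity of monomial coefficients only.

Our main result (Theorem~\ref{thm:main}) is an identity behind such
inequalities. We encode convex subsets by integer vectors $x$ and show that
\begin{equation}\label{eq:main}
K_x\,K_{\pi-x}=\sum_{C\ni x}F_C .
\end{equation}
Here $C$ runs over the sets that are cut out by inequalities $z_u-z_v\le a$
and satisfy $C=\pi-C$, and the $F_C$ are $L$-positive and independent of $x$.
The identity holds for {\it periodic posets with row labelings}, a class into
which every finite labeled poset embeds. It has the following consequences.
\begin{itemize}
\item[(A*)] A quadratic form in the functions $K$, indexed by a finite
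distributive lattice, is $L$-positive for all labeled posets if and only if
it passes one linear test for each Boolean sublattice
(Theorem~\ref{thm:all}). The difference (\ref{eq:dif}) is one such form.
Others do not follow from log-supermodularity even numerically.
\item[(B*)] Under the hypothesis of (B), the difference
$K_{x'}K_{y'}-K_xK_y$ is $L$-positive (Corollary~\ref{cor:contr}).
\item[(C*)] The analogue of (C) holds, and $\min$ and $\max$ may be replaced
by any of a family of operations large enough to contain (B*)
(Theorem~\ref{thm:four}).
\end{itemize}
For skew Schur functions we prove (\ref{eq:main}) with Schur-positive pieces
(Theorem~\ref{thm:schur}), and so obtain one theorem containing both (B) and
(C). The table compares these results.
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|}
\hline Paper & \cite{LP2} & \cite{Spe,LN} & \cite{CCPS} & This one\\
\hline Labeled posets & $L$ & & & $L$\\
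\hline Skew shapes & $L$ & Schur & Schur & Schur\\
\hline Operations & $\wedge,\vee$ & all foldings & $\min,\max$ & all foldings\\
\hline Weighted sums & no & special ones & yes & yes\\
\hline
\end{tabular}
\end{center}

The model for (\ref{eq:main}) is the expansion of a product of two minors in
Temperley--Lieb immanants, due to Rhoades and Skandera~\cite{RS}. The idea of
freezing half of the data, so that what remains is a count of points in an
alcoved set, is Speyer's~\cite{Spe}. He compares these counts by the
Ahlswede--Daykin inequality, whereas we decompose them exactly. For (C*) we
also use an inequality of Halikias, Klartag and Slomka~\cite{HKS}.

\medskip
Lam and Pylyavskyy conjectured that a product $L_\alpha L_\beta$ to which no
cell transfer applies is maximal for $L$-positivity. We give counterexamples
in Section~\ref{sec:chains}. In the last section we prove (B*) for all
naturally labeled periodic posets, which need not have row labelings. That
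proof counts configurations in a regular tree.

\section{Quasi-symmetric functions}

Background for this section is in~\cite[Chapter 7]{EC2}. We identify a
composition of $N$ with its set of partial sums $S\subset[N-1]$. The monomial
and fundamental quasi-symmetric functions of degree $N$ are related by
$L_S=\sum_{S'\supset S}M_{S'}$. Coefficients are real throughout.

For a word $w$ with distinct letters and descent set $D(w)$, put
$L(w)=L_{D(w)}$. If $w$ and $w'$ share no letter, then $L(w)L(w')$ is the sum
of $L(u)$ over the shuffles $u$ of $w$ and $w'$. Two increasing words give a
case of Pieri's rule:
\begin{equation}\label{eq:pieri}
s_{(a)}\,s_{(k-a)}=\sum_{j\ge0\,:\;j\le a\le k-j}s_{(k-j,j)} .
\end{equation}
Two decreasing words give the same formula with all partitions conjugated.
Schur functions are $L$-positive.

For $L_S$ of degree $N>0$ and $L_{S'}$ of positive degree, set
\[
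L_S*_0L_{S'}=L_{S\cup(S'+N)},\qquad L_S*_1L_{S'}=L_{S\cup\{N\}\cup(S'+N)},
\]
where degrees add. Extended bilinearly, these operations preserve
$L$-positivity. We have $L(ww')=L(w)*_\epsilon L(w')$, where $\epsilon=1$ if
there is a descent at the junction and $\epsilon=0$ otherwise.

\section{Posets and alcoved sets}

\subsection{Labeled posets and cell transfer}\label{sec:ct}
A {\it labeling} $\theta$ of a poset is an injection into a totally ordered
set. It is {\it natural} if it preserves order. For a finite subposet $Q$,
Stanley's theorem~\cite[Corollary 7.19.5]{EC2} gives the generating function
of $(Q,\theta)$-partitions as
\[
K_{Q,\theta}=\sum_w L(w),
\]
where $w$ runs over the linear extensions of $Q$, written as words in the
labels. The product $K_{Q,\theta}K_{R,\theta}$ is the generating function of
the disjoint sum $Q\oplus R$, under any labeling that orders each summand as
$\theta$ does.

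For finite $P$, let $\Sh(P)$ be the distributive lattice of pairs $(J,I)$ of
order ideals with $J\subset I$, under componentwise intersection and union.
Put $K_{(J,I)}=K_{I\setminus J,\theta}$.

Let $Q$ and $R$ be finite convex subsets of $P$. Write $s<Q$ if $s\notin Q$
and $s$ is below an element of $Q$, and define $s>Q$ dually. The operations
of~\cite{LP1} are
\begin{align*}
Q\wedge R&=\{s\in R\mid s<Q\}\cup\{s\in Q\mid s\not>R\},\\
Q\vee R&=\{s\in Q\mid s>R\}\cup\{s\in R\mid s\not<Q\}.
\end{align*}
They are instances of the meet and join of $\Sh(P)$. To see this we may
replace $P$ by $Q\cup R$. By convexity, the sets $J=\{s\mid s<Q\}$,
$I=J\cup Q$, $I'=\{s\mid s\not>R\}$ and $J'=I'\setminus R$ are ideals, and
\begin{align*}
(I\cap I')\setminus(J\cap J')&=(Q\cap I')\cup(R\cap I)=Q\wedge R,\\
(I\cup I')\setminus(J\cup J')&=(Q\setminus J')\cup(R\setminus J)=Q\vee R.
\end{align*}

\subsection{Periodic posets}
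\begin{definition}
A {\it periodic poset} is a partial order on $P=[r]\times\Z$ such that
$(i,a)<(i,a+1)$ for all $i,a$, and the shift $(i,a)\mapsto(i,a+1)$ is an
automorphism. The chains $\{i\}\times\Z$ are its {\it rows}. A {\it row
labeling} is a labeling that is monotone on each row, in either direction,
and satisfies $\theta(i,a)<\theta(j,b)$ whenever $i<j$.
\end{definition}

The numbering of the rows need not be related to the partial order. For
$\lambda\in\Z^r$ let $I_\lambda=\{(i,a)\mid a\le\lambda_i\}$. Let $\Rel$ be
the set of triples $(i,j,m)$ with $(i,0)\le(j,m)$. By periodicity,
$I_\lambda$ is an ideal exactly when $\lambda$ belongs to
\[
\Lambda=\{\lambda\in\Z^r\mid \lambda_j-\lambda_i\le m
\text{ for all }(i,j,m)\in\Rel\}.
\]
A {\it shape} is a vector $x=(\mu,\lambda)\in\Lambda\times\Lambda$ with
$\mu\le\lambda$ coordinatewise. We put $Q_x=I_\lambda\setminus I_\mu$ and
$K_x=K_{Q_x,\theta}$. If $x\in\Z^{2r}$ is not a shape, we put $K_x=0$.

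\begin{example}\label{ex:finite}
Let $(P_0,\theta)$ be any finite labeled poset, with its elements numbered
$1,\dots,r$ in the order of their labels. The product $P_0\times\Z$ is
periodic, and lexicographic order is a row labeling. Sending $(J,I)$ to its
pair of indicator vectors embeds $\Sh(P_0)$ in the set of shapes. This
embedding preserves $K$, and takes meet and join to $\min$ and $\max$.
\end{example}

\subsection{Alcoved sets and foldings}
Let $V$ be a finite set. A subset $C\subset\Z^V$ is {\it alcoved} if it is the
solution set of a system of inequalities $z_u-z_v\le a$ with $a\in\Z$. The
system can always be taken finite. Such sets are studied in~\cite{LPo}, and
under the name L-convex in~\cite{Mur}. We call $C$ {\it $\pi$-symmetric} if
$C=\pi-C$.

A {\it folding} is a map $\phi:\Z\to\Z$ with $|\phi(t+1)-\phi(t)|=1$ and
$\phi(t)\equiv t\pmod 2$ for all $t$. Applying it coordinatewise, define
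\[
x\wedge_\phi y=\tfrac12\bigl(x+y-\phi(x-y)\bigr),\qquad
x\vee_\phi y=\tfrac12\bigl(x+y+\phi(x-y)\bigr).
\]
The folding $|t|$ gives $\min$ and $\max$. For $0\le\xi\le1$, the folding
$2\lfloor\xi t\rfloor-t$ gives $\lceil(1-\xi)x+\xi y\rceil$ and
$\lfloor\xi x+(1-\xi)y\rfloor$.

Put $h=x-y$ and $h'=x'-y'$. We call $(x',y')$ a {\it contraction} of $(x,y)$
if $x'+y'=x+y$ and $|h'_u-h'_v|\le|h_u-h_v|$ for all $u,v$. This restates the
hypothesis of (B).

\begin{lemma}\label{lem:fold}
Alcoved sets are closed under $\wedge_\phi$ and $\vee_\phi$. Every contraction
of $(x,y)$ equals $(x\vee_\phi y,\,x\wedge_\phi y)$ for some folding $\phi$.
\end{lemma}
\begin{proof}
As maps $\Z^2\to\Z$, both operations are weakly increasing in each argument
and commute with translation. So they preserve each inequality
$z_u\le z_v+a$. For a contraction, $h_u\mapsto h'_u$ is a well-defined map on
a finite subset of $\Z$, which preserves parity and does not increase
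distances. We can therefore join its consecutive values by walks with steps
$\pm1$, and continue arbitrarily at both ends.
\end{proof}

\section{Expanding a product of $P$-partition generating functions}

\subsection{The expansion}
We begin with a counting version of Fourier--Motzkin elimination. Let
$\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:elim}
Let $C\subset\Z^V\times\Z^W$ be alcoved and $(\pi,\sigma)$-symmetric. There
are $\pi$-symmetric alcoved sets $C_j\subset\Z^V$, indexed by $j\in\N^W$,
such that for all $z\in\Z^V$
\[
\#\{w\mid (z,w)\in C\}=\#\{j\mid z\in C_j\}.
\]
\end{lemma}
\begin{proof}
By induction it suffices to treat a single variable $w$. Let $C_j$ be the set
of $z$ whose fiber has more than $j$ elements. The formula is then immediate.
The map $w\mapsto\sigma-w$ matches the fibers over $z$ and $\pi-z$, so $C_j$
is $\pi$-symmetric. A finite system for $C$ consists of conditions on $z$
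alone, lower bounds $z_u-a\le w$, and upper bounds $w\le z_v+b$. Hence $C_j$
is defined by the conditions on $z$, together with $z_u-z_v\le a+b-j$ for
every pair of a lower and an upper bound. So $C_j$ is alcoved.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a periodic poset with a row labeling, and let $\pi\in\Z^{2r}$.
There are $L$-positive functions $F_C$ with integer coefficients, indexed by
the $\pi$-symmetric alcoved sets $C\subset\Z^{2r}$, such that
\[
K_x\,K_{\pi-x}=\sum_{C\ni x}F_C\qquad\text{for all }x\in\Z^{2r}.
\]
\end{theorem}
\begin{proof}
Write $\pi=(\pi^0,\pi^1)$, and let $e_1,\dots,e_r$ be the standard basis of
$\Z^r$. A {\it type} $\tau$ is a sequence of integer triples $(i_t,k_t,j_t)$,
$1\le t\le\ell$, with
\[
i_t\in[r],\quad i_t\ne i_{t+1},\quad k_t\ge1,\quad 0\le j_t\le k_t/2,\quad
\textstyle\sum_t k_te_{i_t}=\pi^1-\pi^0 .
\]
There are finitely many types. Put
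$\rho^t=\pi^0+k_1e_{i_1}+\dots+k_te_{i_t}$. Let $G_t$ be the Schur function of
$(k_t-j_t,j_t)$ if $\theta$ increases along row $i_t$, and that of the
conjugate partition otherwise. Let $\epsilon_t=1$ if $i_t>i_{t+1}$ and
$\epsilon_t=0$ otherwise. Then
\[
G_\tau=G_1*_{\epsilon_1}G_2*_{\epsilon_2}\cdots*_{\epsilon_{\ell-1}}G_\ell
\]
is $L$-positive. (It is $1$ if $\ell=0$.) Let $C_\tau$ be the set of integer
vectors $(\mu,\lambda,z^0,\dots,z^\ell)$ such that $z^0=\mu$, $z^\ell=\lambda$,
all $z^t$ and $\rho^t-z^t$ lie in $\Lambda$, and
\begin{equation}\label{eq:step}
z^t-z^{t-1}=a_te_{i_t}\quad\text{with}\quad j_t\le a_t\le k_t-j_t
\qquad(1\le t\le\ell).
\end{equation}
This set is alcoved. It is $(\pi,\rho^0,\dots,\rho^\ell)$-symmetric, because
the reflection replaces $a_t$ by $k_t-a_t$. We claim that
\begin{equation}\label{eq:types}
K_x\,K_{\pi-x}=\sum_\tau G_\tau\cdot\#\{z\mid(x,z)\in C_\tau\}.
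\end{equation}

Both sides vanish unless $x$ and $y=\pi-x$ are shapes, so assume that they
are. Label $Q_x\oplus Q_y$ by comparing first the row, then the summand, and
then $\theta$. Cut a linear extension into maximal runs of elements with the
same row number. Say that run $t$ lies in row $i_t$, has length $k_t$, and
takes $a_t$ elements from $Q_x$. After $t$ runs we have reached an ideal
$I_{z^t}$ in the first summand and the ideal $I_{\rho^t-z^t}$ in the second.
The sequences $(z^t)$ that occur for given $(i_t,k_t)$ are exactly those
satisfying the conditions defining $C_\tau$ with all $j_t=0$.

Fix such a sequence. The linear extensions that produce it are obtained by
choosing, independently for each $t$, a shuffle of two monotone words of
lengths $a_t$ and $k_t-a_t$. The junction after run $t$ is a descent exactly
when $\epsilon_t=1$, whichever shuffles are chosen. By (\ref{eq:pieri}), the
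shuffles for run $t$ contribute the sum of $G_t$ over all $j_t$ allowed by
(\ref{eq:step}). This proves (\ref{eq:types}).

Now apply Lemma~\ref{lem:elim} to each $C_\tau$, obtaining $\pi$-symmetric
alcoved sets $C_{\tau,j}$. For $C\ne\emptyset$, let $F_C$ be the sum of
$G_\tau$ over the pairs $(\tau,j)$ with $C_{\tau,j}=C$. This sum is finite,
since the fibers in (\ref{eq:types}) are finite. Put $F_\emptyset=0$. The
theorem follows from (\ref{eq:types}).
\end{proof}

\subsection{Contractions and four functions}
In this subsection $P$ is periodic with a row labeling. Collecting the
coefficient of each $F_C$ gives the following test.

\begin{corollary}\label{cor:test}
Let $c:\Z^{2r}\times\Z^{2r}\to\R$ have finite support. Suppose that
$\sum_{x\in C}c(x,\pi-x)\ge0$ for every $\pi$ and every $\pi$-symmetric
alcoved set $C$. Then $\sum_{x,y}c(x,y)K_xK_y$ is $L$-positive.
\end{corollary}

\begin{corollary}\label{cor:contr}
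If $(x',y')$ is a contraction of $(x,y)$, then $K_{x'}K_{y'}-K_xK_y$ is
$L$-positive.
\end{corollary}
\begin{proof}
Let $\pi=x+y$. A $\pi$-symmetric alcoved set containing $x$ contains $y$, and
hence contains $x'$ by Lemma~\ref{lem:fold}. So the difference is the sum of
the $F_C$ with $x'\in C$ and $x\notin C$.
\end{proof}

By Section~\ref{sec:ct} and Example~\ref{ex:finite}, the positivity of
(\ref{eq:dif}) is the case of $\min$ and $\max$ of vectors with entries $0$
and $1$.

\begin{example}
Give $[2]\times\Z$ the product order and any row labeling. Writing
$K_{\lambda/\mu}$ for $K_{(\mu,\lambda)}$, we find that
\[
K_{53/20}\,K_{22/00}-K_{64/20}\,K_{11/00}
\]
is $L$-positive. Here $h=(2,0,5,3)$ and $h'=(2,0,3,1)$. No sequence of shifts
and of $\min$--$\max$ moves achieves this. Indeed, up to sign and an additive
constant, a non-trivial first move replaces $h$ by $|h-m|$ with $1\le m\le4$.
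Each of these brings some two coordinates closer than they are in $h'$, and
later moves cannot separate them.
\end{example}

For a function $f$ of finite support, write $K_f=\sum_xf(x)K_x$.

\begin{theorem}\label{thm:four}
Let $\phi$ be a folding. Suppose that $f_1,\dots,f_4:\Z^{2r}\to\R_{\ge0}$ have
finite support and that
\begin{equation}\label{eq:hyp}
f_1(x)f_2(y)\le f_3(x\wedge_\phi y)\,f_4(x\vee_\phi y)\qquad\text{for all }x,y.
\end{equation}
Then $K_{f_3}K_{f_4}-K_{f_1}K_{f_2}$ is $L$-positive.
\end{theorem}
\begin{proof}
We use the following case of~\cite[Theorem 1.3]{HKS}. Let $T:\Z^2\to\Z$ be
weakly increasing in each argument and commute with translation, and apply it
coordinatewise. If non-negative functions on $\Z^n$ satisfy
$g_1(x)g_2(y)\le g_3(T(x,y))\,g_4(x+y-T(x,y))$ for all $x,y$, then
$\sum g_1\sum g_2\le\sum g_3\sum g_4$. The squaring device below is also
borrowed; compare \cite{CP,HKS}.

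Fix a $\pi$-symmetric alcoved set $C$. Put $A(x)=f_1(x)f_2(\pi-x)$ and
$B(x)=f_3(x)f_4(\pi-x)$ for $x\in C$, and let both functions vanish outside
$C$. For $x,y\in C$, the points $u=x\wedge_\phi y$ and $v=x\vee_\phi y$ lie in
$C$. Moreover
\[
(\pi-y)\wedge_\phi(\pi-x)=\pi-v,\qquad(\pi-y)\vee_\phi(\pi-x)=\pi-u .
\]
Multiplying (\ref{eq:hyp}) at $(x,y)$ by (\ref{eq:hyp}) at $(\pi-y,\pi-x)$
gives
\[
A(x)\,A(\pi-y)\le B(u)\,B(\pi-v).
\]
This holds trivially if $x$ or $y$ is outside $C$. The cited theorem, with
$T=\wedge_\phi$, yields $(\sum A)^2\le(\sum B)^2$. So
Corollary~\ref{cor:test} applies to $c(x,y)=f_3(x)f_4(y)-f_1(x)f_2(y)$.
\end{proof}

Taking $\phi(t)=|t|$ in Example~\ref{ex:finite}, we obtain an $L$-positive
Ahlswede--Daykin inequality on $\Sh(P_0)$ for every finite labeled poset.

\subsection{The inequalities valid for all posets}
Let $D$ be a finite distributive lattice. A {\it Boolean sublattice} is a
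non-empty subset $B\subset D$, closed under meet and join, in which every
element $a$ has a complement $\bar a$. The bottom and top of $B$ need not be
those of $D$, and they may coincide.

\begin{theorem}\label{thm:all}
For a function $c:D\times D\to\R$, the following are equivalent.
\begin{enumerate}
\item For every finite labeled poset $(P,\theta)$ and every map
$\Phi:D\to\Sh(P)$ preserving meets and joins, the sum
$\sum_{a,b}c(a,b)K_{\Phi(a)}K_{\Phi(b)}$ is $L$-positive.
\item All the sums in {\rm(1)} are monomial-positive.
\item $\sum_{a\in B}c(a,\bar a)\ge0$ for every Boolean sublattice $B\subset D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (3), and regard each $\Phi(a)$ as a vector by Example~\ref{ex:finite}.
Fix $e\le f$ in $D$ and consider the terms with $a\wedge b=e$ and $a\vee b=f$.
They are indexed by the Boolean lattice $B_0$ of complemented elements of the
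interval $[e,f]$, with $b=\bar a$. They all have
$\Phi(a)+\Phi(b)=\pi$, where $\pi=\Phi(e)+\Phi(f)$. By Theorem~\ref{thm:main}
their sum is
\[
\sum_CF_C\sum_{a\in B_0\,:\;\Phi(a)\in C}c(a,\bar a).
\]
The index set of the inner sum is closed under meet and join because $C$ is
alcoved, and under complement because $C$ is $\pi$-symmetric. It is therefore
empty or a Boolean sublattice with bottom $e$ and top $f$. This proves (1).

Assume (2). By Birkhoff's theorem we may take $D$ to be a lattice of subsets
of $[n]$. Let $B$ be a Boolean sublattice with bottom $e$, top $f$ and atoms
$e\sqcup X_1,\dots,e\sqcup X_m$. For $k\ge1$, let $P$ consist of disjoint
chains $Z_1,\dots,Z_n$ with $|Z_t|=3^tk$, together with elements
$p_1,\dots,p_m$, where $p_j$ is placed below $Z_t$ for each $t\in X_j$. Label
$P$ arbitrarily, and put
\[
\Phi(a)=\Bigl(\emptyset,\ \{p_1,\dots,p_m\}\cup\bigcup_{t\in a}Z_t\Bigr),
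\qquad w(a)=\sum_{t\in a}3^t .
\]
The degree $2m+k(w(a)+w(b))$ of $K_{\Phi(a)}K_{\Phi(b)}$ determines $a\cap b$
and $a\cup b$. Consider the degree $N$ for which these are $e$ and $f$. The
coefficient of $M_{[N-1]}$ in such a product counts linear extensions. By the
hook formula for forests it equals
\[
\gamma_k\prod_{j=1}^m
\frac{1+k\,w(X_j)}{(1+k\,w(a\cap X_j))\,(1+k\,w(b\cap X_j))},
\]
where $\gamma_k>0$ does not depend on $(a,b)$. As $k\to\infty$, the product
over $j$ tends to $1$ if each $X_j$ lies inside $a$ or inside $b$, that is, if
$a\in B$. Otherwise it tends to $0$. Dividing by $\gamma_k$ and passing to the
limit gives (3).
\end{proof}

\begin{example}
Let $D=2^{[n]}$. Put $c(a,b)=(-1)^{|a|}$ if $b=[n]\setminus a$, and
$c(a,b)=0$ otherwise. Each sum in (3) is either $0$ or
$\prod_j(1+(-1)^{|X_j|})$, so the test is passed. The resulting inequalities
resemble those of Ginibre~\cite{Gin}. For $n=2$ we recover cell transfer. For
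$n=4$, abbreviating $K_{\Phi(a)}$ to $K_a$, we find that
\begin{multline*}
K_\emptyset K_{1234}+K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}\\
-K_1K_{234}-K_2K_{134}-K_3K_{124}-K_4K_{123}
\end{multline*}
is $L$-positive. This is not a formal consequence of cell transfer. The
numbers $\kappa_a=\max(1,2^{|a|-2})$ satisfy
$\kappa_a\kappa_b\le\kappa_{a\cap b}\kappa_{a\cup b}$, yet they give the
expression the value $-1$. An obstruction of this kind was used by
McQuillan~\cite{McQ} in another setting.
\end{example}

\section{Chains and maximal products}\label{sec:chains}

Order the pairs of compositions $\{\alpha,\beta\}$ of a given total size by
$L$-positivity of the differences of the products $L_\alpha L_\beta$.
Conjecture~5.5 of~\cite{LP2} asserts that the maximal pairs are exactly those
fixed by cell transfer. In particular, it asserts that $\{\alpha,\beta\}$ is
maximal if $|\alpha|\ge|\beta|$ and the ascent--descent pattern of $\beta$ is
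not a consecutive part of that of $\alpha$. This applies to $\alpha=(2^k)$ and
$\beta=(3)$, since $\alpha$ has no two consecutive ascents.

\begin{theorem}
For $k\ge10$, the difference $L_{(2^{k-1})}L_{(5)}-L_{(2^k)}L_{(3)}$ is
non-zero and $L$-positive. Hence the conjecture is false.
\end{theorem}
\begin{proof}
Compute $L_{(2^k)}L_{(m)}$ by shuffling, with the smaller letters given to the
first factor. A shuffle is a word with $2k$ letters $A$ and $m$ letters $B$.
Number the $A$'s from left to right. The descents are the factors $BA$, and
the factors $AA$ whose first letter has an even number.

Let $m=3$. Call $j\in[k-2]$ {\it clean} if the $A$'s numbered
$2j-1,\dots,2j+3$ are adjacent in the word. Each $B$ spoils at most two values
of $j$, so at least $k-8$ are clean. For a clean $j$, replace this factor
$AAAAA$ by $ABABA$. The result is a shuffle for $L_{(2^{k-1})}L_{(5)}$. It has
the same descent set: both factors read ascent, descent, ascent, descent, and
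the numbers of the last $A$ of the factor and of all later $A$'s drop by two.

The old word and $j$ are determined by the new word with the factor $ABABA$
marked, and this factor starts at an odd-numbered $A$. Two such factors cannot
share a $B$, for they would then start at consecutive $A$'s. So a word with
five $B$'s has at most two of them. By double counting,
$2L_{(2^{k-1})}L_{(5)}-(k-8)L_{(2^k)}L_{(3)}$ is $L$-positive, which gives the
positivity for $k\ge10$. The two products differ because
$\binom{2k+3}{5}>\binom{2k+3}{3}$.
\end{proof}

\section{Wave Schur functions and skew Schur functions}

\subsection{Wave Schur functions}
The wave Schur functions of~\cite{LP2} count fillings of a skew diagram under
the following rule. Between diagonals $d-1$ and $d$, either the horizontal
inequalities are weak and the vertical ones strict, or the reverse holds, and
the choice is prescribed for each $d$. Take a band of diagonals of $\Z^2$
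containing the diagrams of interest, and use these diagonals as the rows of a
periodic poset. Number them so that $d-1$ precedes $d$ exactly in the first
case. Any row labeling then produces the prescribed inequalities. So
Theorems~\ref{thm:main} and~\ref{thm:four} apply to wave Schur functions, with
a partition encoded by the lengths of its diagonals.

\subsection{A Schur-positive expansion}
Let $\Y\subset\Z^{2n}$ be the set of pairs $(\mu,\lambda)$ of partitions with
at most $n$ parts and $\mu\subset\lambda$. We need Le and Nguyen's skew
version of a rule of Speyer. Let $\Delta=\{(i,j)\in\N^2\mid i+j\le2n\}$. A
{\it skew skep} is a function $g:\Delta\to\Z$ with $g(0,0)=0$ and
\begin{equation}\label{eq:skep}
g(p)+g(p+e)\ge g(p-f)+g(p+e+f)
\end{equation}
whenever $e,f\in\Z^2$ are orthogonal unit vectors and all four points lie in
$\Delta$.

\begin{theorem}[{\cite[Section 2.3]{LN}}]\label{thm:LN}
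Let $(\mu,\lambda),(\rho,\nu)\in\Y$, and let $\kappa$ be a partition with at
most $2n$ parts. The coefficient of $s_\kappa$ in
$s_{\lambda/\mu}s_{\nu/\rho}$ is the number of skew skeps whose successive
differences are $(\lambda_1,\nu_1,\dots,\lambda_n,\nu_n)$ from $(0,0)$ to
$(0,2n)$, are $(\mu_1,\rho_1,\dots,\mu_n,\rho_n)$ from $(0,0)$ to $(2n,0)$,
and are $\kappa$ from $(2n,0)$ to $(0,2n)$.
\end{theorem}

Partitions with more than $2n$ parts do not occur in this product.

\begin{theorem}\label{thm:schur}
For each $\pi\in\Z^{2n}$ there are Schur-positive functions $H_C$, indexed by
the $\pi$-symmetric alcoved sets, such that $s_xs_{\pi-x}=\sum_{C\ni x}H_C$
whenever $x$ and $\pi-x$ lie in $\Y$.
\end{theorem}
\begin{proof}
Call $(i,j)$ even or odd according to the parity of $i+j$. Fix $\kappa$, and
fix the values of $g$ at the even points, consistently with $\pi$ and
$\kappa$. The values at the odd points are our variables. For odd $p$, let
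$\sigma(p)$ be the maximum of $g(p+f)+g(p-f)$ over the unit vectors $f$ with
$p\pm f\in\Delta$. At least one such $f$ exists.

The inequality (\ref{eq:skep}) is unchanged by $(p,e,f)\mapsto(p+e,-e,-f)$, so
we may take $p$ odd. Then $p'=p+e+f$ is odd too. If $p,p'\in\Delta$, then
their common neighbors $p+e$ and $p+f$ lie in $\Delta$. Put
$\beta(p,p')=g(p+e)+g(p+f)$, which is symmetric in $p$ and $p'$. The
inequalities for $(p,e,f)$ and $(p,f,e)$, as far as they are present, together
say that
\[
g(p')-g(p)\le\beta(p,p')-\sigma(p).
\]
So the variables range over an alcoved set. The substitution
$g\mapsto\sigma-g$ exchanges the inequalities for $(p,p')$ and $(p',p)$, so
this set is $\sigma$-symmetric. (This reflection is the step of the octahedron
recurrence used in~\cite{Spe,LN}.)

Subtract the constant $g(0,2i-2)$ from the variable $g(0,2i-1)$, and subtract
$g(2i-2,0)$ from $g(2i-1,0)$. These $2n$ variables become the coordinates of
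$x$, and the corresponding coordinates of $\sigma$ become those of $\pi$.
Eliminate all other variables by Lemma~\ref{lem:elim}, and add $s_\kappa$ to
$H_C$ each time the set $C$ is produced. Do this for all $\kappa$ and all
choices of even values, discarding the sets $C$ that contain no $x$ with
$x,\pi-x\in\Y$. By Theorem~\ref{thm:LN}, each $H_C$ is a finite sum and the
identity holds.
\end{proof}

\begin{corollary}\label{cor:schur}
If $c$ is as in Corollary~\ref{cor:test} and is supported on $\Y\times\Y$,
then $\sum c(x,y)s_xs_y$ is Schur-positive. In particular, if
$f_1,\dots,f_4\ge0$ have finite support in $\Y$ and satisfy
{\rm(\ref{eq:hyp})} for some folding $\phi$, then
$s_{f_3}s_{f_4}-s_{f_1}s_{f_2}$ is Schur-positive.
\end{corollary}
\begin{proof}
For the first statement, collect the coefficient of each $H_C$. For the
second, the required sums were shown to be non-negative in the proof of
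Theorem~\ref{thm:four}.
\end{proof}

\begin{remark}
The folding $|t|$ gives (C), and functions supported at single points give
(B). Rounded averages give a Schur-positive inequality of Pr\'ekopa--Leindler
type. A Schur analogue of~\cite{HKS} appears to be among the conjectures at
the end of~\cite{CCPS}. We have not checked its exact form against ours, and
claim no priority for the statement.
\end{remark}

\section{Other labelings of periodic posets}

A natural labeling of a periodic poset need not come from a row labeling. For
example, let $r\ge2$ and $\ell\ge1$. Declare $(i,a)\le(j,b)$ if $i\le j$ and
$a\le b$, or if $i>j$ and $a+\ell\le b$. The order-preserving maps on the
shapes of this poset are cylindric partitions, and its cover relations run
through the rows in a cycle. Corollary~\ref{cor:contr} nevertheless extends to
this setting.

\begin{theorem}\label{thm:natural}
Let $P$ be any periodic poset with a natural labeling. If $(x',y')$ is a
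contraction of $(x,y)$, then $K_{x'}K_{y'}-K_xK_y$ is $L$-positive.
\end{theorem}

We interpolate between the two products using configurations in a tree, where
a folding can be broken into elementary folds in the manner of
Stallings~\cite{Stal}. The count in Lemma~\ref{lem:inv} is modeled on the
argument with affine fibers of Caldero and Chapoton~\cite{CC}.

\subsection{Configurations in a tree}
We may assume that $x$ and $y$ are shapes. Then so are $x'$ and $y'$, by
Lemma~\ref{lem:fold}. Put $\pi=x+y=(\pi^0,\pi^1)$ and $N=|Q_x|+|Q_y|$. The
case $N=0$ is trivial, so let $N\ge1$.

Each tree below has a {\it parity}, that is, a proper coloring of its vertices
by $\Z/2$. A {\it morphism} of trees preserves parity and takes edges to
edges, so it does not increase the distance $d$. A {\it state} in a tree $T$
is a pair $(\rho,v)\in\Z^r\times T^r$ such that $v_i$ has the parity of
$\rho_i$ and
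\begin{equation}\label{eq:state}
d(v_i,v_j)\le2m+\rho_i-\rho_j\qquad\text{for all }(i,j,m)\in\Rel .
\end{equation}
Its {\it rank} is $\sum_i(\rho_i-\pi^0_i)$. We write $(\rho,v)\le(\rho',v')$ if
\begin{equation}\label{eq:order}
d(v_i,v'_i)\le\rho'_i-\rho_i\qquad\text{for all }i .
\end{equation}
A {\it configuration} is a point $\bb=(b^0,b^1)\in T^{2r}$ for which
$(\pi^0,b^0)\le(\pi^1,b^1)$ are states. For $S\subset[N-1]$, let $\F_S(\bb)$
be the set of chains from the first of these states to the second whose
intermediate ranks form $S$. Morphisms take states to states and chains to
chains.

When $T=\Z$, write $\rho=z+w$ and $v=z-w$. Then (\ref{eq:state}) says that
$z,w\in\Lambda$, and (\ref{eq:order}) says that $z\le z'$ and $w\le w'$. So
$\F_S(x-y)$ is the set of chains of ideals of $Q_x\oplus Q_y$ with rank set
$S$. Since the labeling is natural, $K_xK_y=\sum_S|\F_S(x-y)|\,M_S$.

Fix an integer $q>N!+1$. The vertices of the tree $T_q$ are the pairs
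$(n,\delta)$, where $n\in\Z$ and $\delta=(\delta_k)_{k<n}$ is a sequence of
{\it digits} in $\{0,\dots,q-1\}$, almost all zero. Each vertex is joined to
its parent, which is its truncation to height $n-1$. This tree is
$(q+1)$-regular, and we give $(n,\delta)$ the parity of $n$. The height
$\hgt(n,\delta)=n$ is a morphism to $\Z$, with section $\iota(n)=(n,0)$. For
$k_0=(n+n'-D)/2\in\Z$ we have
\[
d\bigl((n,\delta),(n',\delta')\bigr)\le D\iff
|n-n'|\le D\ \text{ and }\ \delta_k=\delta'_k\text{ for all }k<k_0 .
\]
Hence, over given states $(z,w)\le(z',w')$ in $\Z$, the conditions
(\ref{eq:state}) and (\ref{eq:order}) become:
\begin{itemize}
\item[(i)] $v_i$ and $v_j$ have the same digits in positions $k<z_j-w_i-m$,
for $(i,j,m)\in\Rel$;
\item[(ii)] $v_i$ and $v'_i$ have the same digits in positions $k<z_i-w'_i$.
\end{itemize}

For a configuration $\bb$ in $T_q$, let $\E_S(\bb)$ be the image of
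$\F_S(\bb)$ in $\F_S(\hgt\bb)$. We say that its members {\it lift}. Put
\[
E(\bb)=\sum_S|\E_S(\bb)|\,M_S .
\]
For $\bb=\iota(x-y)$ every chain lifts, so $E(\iota(x-y))=K_xK_y$. Likewise
$E(\iota(x'-y'))=K_{x'}K_{y'}$.

\begin{lemma}\label{lem:inv}
The function $E(\bb)$ is invariant under parity-preserving automorphisms of
$T_q$.
\end{lemma}
\begin{proof}
By (i) and (ii), the lifts of a given chain are the solutions of a system of
equalities between digits, some of which are prescribed by $\bb$. By (ii), all
but finitely many digits are forced. So the number of lifts is $0$ or a power
of $q$, and $|\E_S(\bb)|\equiv|\F_S(\bb)|\pmod{q-1}$. Since
$|\E_S(\bb)|\le N!<q-1$, this congruence determines $|\E_S(\bb)|$. The number
$|\F_S(\bb)|$ is clearly invariant.
\end{proof}

\begin{lemma}\label{lem:mono}
If $\psi:T_q\to T_q$ is a morphism preserving heights, then
$E(\psi\bb)-E(\bb)$ is $L$-positive.
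\end{lemma}
\begin{proof}
The members of $\F_S(\hgt\bb)$ are chains of ideals in a disjoint sum of two
shapes. Label this sum naturally, giving the smaller labels to the second
summand. Fill each gap of a chain by adding its elements in increasing order
of labels. This is a bijection from $\F_S(\hgt\bb)$ to the set of linear
extensions with descent set contained in $S$.

We claim that a chain lifts if and only if its filling does. A lift of the
filling restricts to a lift of the chain. Conversely, suppose that consecutive
members $(z,w)\le(z',w')$ of the chain are lifted to $v$ and $v'$. The filling
passes first through states $(z,w'')$ with $w\le w''\le w'$, and then through
states $(z'',w')$ with $z\le z''\le z'$. Lift the former by truncating each
$v_i$ to height $z_i-w''_i$. Lift the latter by truncating each $v'_i$ to
height $z''_i-w'_i$. Condition (i) only becomes weaker when $w$ increases or
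$z$ decreases, so these are states. The two prescriptions agree at $(z,w')$ by
(ii). Consecutive lifts differ by a truncation, so they satisfy (ii). This
proves the claim.

It follows that $E(\bb)=\sum_uL(u)$, summed over the linear extensions $u$
that lift. The configurations $\bb$ and $\psi\bb$ have the same heights, and
$\psi$ carries a lift of $u$ for $\bb$ to a lift of $u$ for $\psi\bb$.
\end{proof}

\subsection{Folding the tree}
\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Let $G\subset T_q$ be a subtree with at most $q$ vertices that contains the
coordinates of a configuration $\bb$. Let $\gamma:G\to\Z$ be a morphism. We
show by induction on $|G|$ that $E(\iota\gamma\bb)-E(\bb)$ is $L$-positive.

If $\gamma$ is injective, then $\iota\gamma$ extends to a parity-preserving
automorphism of the regular tree $T_q$. The difference is then zero by
Lemma~\ref{lem:inv}.

Otherwise $\gamma$ is not locally injective, so some $u\in G$ has distinct
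neighbors $u_1,u_2\in G$ with $\gamma(u_1)=\gamma(u_2)$. By
Lemma~\ref{lem:inv} we may apply an automorphism fixing $u$, and assume that
both are children of $u$. Let $\psi$ map the subtree of descendants of $u_2$
isomorphically onto that of $u_1$, with $\psi(u_2)=u_1$, and fix all other
vertices. Since $|G|\le q$, we can choose $\psi$ so that the children of $u_2$
in $G$ go to children of $u_1$ outside $G$. Then $\psi$ identifies $u_1$ with
$u_2$ and identifies no other vertices of $G$. So $\gamma=\gamma'\psi$ for a
morphism $\gamma'$ on the smaller tree $\psi(G)$. Now $E(\psi\bb)-E(\bb)$ is
$L$-positive by Lemma~\ref{lem:mono}, and $E(\iota\gamma\bb)-E(\psi\bb)$ is
$L$-positive by induction.

Finally, choose a folding $\phi$ with $\phi(x-y)=x'-y'$, and a finite interval
$U\subset\Z$ containing the coordinates of $x-y$. Take $q\ge|U|$, and apply
the above to $\bb=\iota(x-y)$, $G=\iota(U)$ and $\gamma=\phi\circ\hgt$.
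\end{proof}

Lemma~\ref{lem:mono} uses the absence of strict inequalities, and we have not
been able to settle the following.

\begin{question}
Does Corollary~\ref{cor:contr} hold for every labeling of a periodic poset
whose descents are invariant under the shift? Does Theorem~\ref{thm:main} hold
for all natural labelings?
\end{question}

\begin{thebibliography}{CCPS}

\bibitem[AD]{AD} {\sc R.~Ahlswede and D.~E.~Daykin:} An inequality for the
weights of two families of sets, their unions and intersections,
{\sl Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978), 183--185.

\bibitem[CC]{CC} {\sc P.~Caldero and F.~Chapoton:} Cluster algebras as Hall
algebras of quiver representations, {\sl Comment. Math. Helv.} \textbf{81}
(2006), 595--616.

\bibitem[CCPS]{CCPS} {\sc S.~H.~Chan, H.~Chen, I.~Pak and D.~Soskin:}
Correlation inequalities for Schur positivity, {\tt arXiv:2606.06688}.

\bibitem[CP]{CP} {\sc S.~H.~Chan and I.~Pak:} Multivariate correlation
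inequalities for $P$-partitions, {\sl Pacific J. Math.} \textbf{323} (2023),
223--252.

\bibitem[Gin]{Gin} {\sc J.~Ginibre:} General formulation of Griffiths'
inequalities, {\sl Comm. Math. Phys.} \textbf{16} (1970), 310--328.

\bibitem[HKS]{HKS} {\sc D.~Halikias, B.~Klartag and B.~A.~Slomka:} Discrete
variants of Brunn--Minkowski type inequalities, {\sl Ann. Fac. Sci. Toulouse
Math.} \textbf{30} (2021), 267--279; {\tt arXiv:1911.04392}.

\bibitem[LPo]{LPo} {\sc T.~Lam and A.~Postnikov:} Alcoved polytopes I,
{\sl Discrete Comput. Geom.} \textbf{38} (2007), 453--478.

\bibitem[LPP]{LPP} {\sc T.~Lam, A.~Postnikov and P.~Pylyavskyy:} Schur
positivity and Schur log-concavity, {\sl Amer. J. Math.} \textbf{129} (2007),
1611--1622.

\bibitem[LP1]{LP1} {\sc T.~Lam and P.~Pylyavskyy:} Cell transfer and monomial
positivity, {\sl J. Algebraic Combin.} \textbf{26} (2007), 209--224.

\bibitem[LP2]{LP2} {\sc T.~Lam and P.~Pylyavskyy:} $P$-partition products and
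fundamental quasi-symmetric function positivity, {\sl Adv. in Appl. Math.}
\textbf{40} (2008), 271--294; numbering as in {\tt arXiv:math/0609249}.

\bibitem[LN]{LN} {\sc T.~Le and S.~Nguyen:} Skew hives, skew skeps, skew Schur
log-concavity, {\tt arXiv:2608.13544}.

\bibitem[McQ]{McQ} {\sc C.~McQuillan:} LSM is not generated by binary
functions, {\tt arXiv:1110.0461}.

\bibitem[Mur]{Mur} {\sc K.~Murota:} {\sl Discrete Convex Analysis}, SIAM, 2003.

\bibitem[RS]{RS} {\sc B.~Rhoades and M.~Skandera:} Temperley--Lieb immanants,
{\sl Ann. Comb.} \textbf{9} (2005), 451--494.

\bibitem[Spe]{Spe} {\sc D.~E.~Speyer:} L-log-concavity and a proof of the
conjecture of Lam, Postnikov and Pylyavskyy, {\tt arXiv:2601.05007}.

\bibitem[Stal]{Stal} {\sc J.~R.~Stallings:} Topology of finite graphs,
{\sl Invent. Math.} \textbf{71} (1983), 551--565.

\bibitem[Stan]{EC2} {\sc R.~Stanley:} {\sl Enumerative Combinatorics, Vol. 2},
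Cambridge, 1999.

\end{thebibliography}
\end{document}
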